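\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local limit theorems for conditioned random walks]
{A short proof of the local limit theorems for random walks conditioned to
stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{S_n,\,n\ge0\}$ be a random walk attracted without centering to a stable
law, and let $\tau^-$ and $\tau^+$ be its first weak descending and strict
ascending ladder epochs. We give a short proof of the theorems of Vatutin and
Wachtel on $\PP(S_n\in[x,x+\Delta)\mid\tau^->n)$ and on $\PP(\tau^\pm=n)$, in
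their full generality. The sharp local upper bound is obtained by induction on
$n$, and one approximation formula then covers both normal and small
deviations. No step distinguishes between values of the parameters of the stable
law, and no conditional limit theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed. Put $S_0:=0$,
$S_n:=X_1+\dots+X_n$ and
\[
\tau^-:=\min\{n\ge1:S_n\le0\},\qquad \tau^+:=\min\{n\ge1:S_n>0\}.
\]
We assume throughout that, for a positive non-decreasing sequence $c_n$,
\begin{equation}\label{A}
S_n/c_n\overset{d}{\to}Y,\qquad \rho:=\PP(Y>0)\in(0,1),
\end{equation}
where $Y$ is strictly stable with index $\alpha\in(0,2]$. Then $c_n$ varies
regularly with index $1/\alpha$, and $Y$ has a positive continuous density $g$
vanishing at infinity. Relation \eqref{A} is the form in which Vatutin and
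Wachtel \cite{VW} use their hypothesis $X\in\mathcal D(\alpha,\beta)$. Our
purpose is to prove all the theorems of \cite{VW} by a simpler argument.
Statements of that paper are numbered as in its arXiv version.

Call $X$ \emph{$(h,a)$-lattice} if it is concentrated on $a+h\Z$, where $h>0$ is
maximal and $0\le a<h$. In this case we let $\lambda_n$ be the measure giving
mass $h$ to each point of $an+h\Z$, and we set $\Delta:=h$. For non-lattice $X$
we let $\lambda_n$ be the Lebesgue measure and fix any $\Delta>0$. In both cases
\[
I_x:=[x,x+\Delta)\quad\text{satisfies}\quad\lambda_n(I_x)=\Delta .
\]

The first theorem concerns normal deviations.

\begin{theorem}\label{Normal}
There is a continuous probability density $p$ on $[0,\infty)$, determined by the
law of $Y$, such that
\begin{equation}\label{ND}
\sup_{x\ge0}\bigl|c_n\PP(S_n\in I_x\mid\tau^->n)-\Delta\,p(x/c_n)\bigr|\to0
\quad\text{as }n\to\infty.
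\end{equation}
In particular, uniformly in $z\ge0$,
\begin{equation}\label{Int}
\PP(S_n\le zc_n\mid\tau^->n)\to\int_0^zp(u)\,du .
\end{equation}
\end{theorem}

This comprises Theorems 1, 2 and 4 of \cite{VW}. The weak convergence in
\eqref{Int} goes back to Durrett \cite{Dur} and Doney \cite{Don85}. For
$\alpha=2$, relation \eqref{ND} is due to Caravenna \cite{Car}; see also
Bryn-Jones and Doney \cite{BJD}.

To describe small deviations, let $\chi_1,\chi_2,\ldots$ be independent copies of
$S_{\tau^+}$ and put
\[
H(u):=\sum_{k\ge0}\PP(\chi_1+\dots+\chi_k<u),\qquad u\in\R,
\]
an empty sum being zero.

\begin{theorem}\label{Small}
If $\delta_n\to0$, then, uniformly in $x\in(0,\delta_nc_n]$,
\begin{equation}\label{SD}
\PP(S_n\in I_x;\,\tau^->n)\sim\frac{g(0)}{nc_n}\int_{I_x}H\,d\lambda_n
\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{Density}
There is a constant $C>0$ such that $p(z)\sim Cz^{\alpha\rho}$ as $z\downarrow0$.
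\end{theorem}

These are Theorems 3, 5 and 6 of \cite{VW}; note that in the lattice case the
integral in \eqref{SD} equals $hH(x)$ for $x\in an+h\Z$. Earlier versions of
\eqref{SD}, for $(h,0)$-lattice walks with $\alpha=2$, are in \cite{AD,BJD}.

We turn to the ladder epochs. Set $w_n^\pm:=1$ if $X$ is non-lattice or
$\EE|S_{\tau^\pm}|=\infty$. Otherwise let $\theta_n\in[0,h)$, $n\in\Z$, be the
residue of $-an$ modulo $h$, and set
\begin{equation}\label{w}
w_n^\pm:=1+\frac{\theta_n-\EE\,\theta_{n-\tau^\pm}}{\EE S_{\tau^\pm}} .
\end{equation}

\begin{theorem}\label{Ladder}
Let $\rho^+:=\rho$ and $\rho^-:=1-\rho$. For either choice of sign,
\begin{equation}\label{LE}
\PP(\tau^\pm=n)=\rho^\pm w_n^\pm\,\frac{\PP(\tau^\pm>n)}{n}\,(1+o(1))
\quad\text{as }n\to\infty.
\end{equation}
The sequence $\{w_n^\pm,\,n\ge1\}$ is non-negative and bounded, and its non-zero
terms are bounded away from zero. It is identically $1$ if
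$\EE|S_{\tau^\pm}|=\infty$, or $X$ is $(h,0)$-lattice, or $X$ is non-lattice. In
every other case it has no limit.
\end{theorem}

This gives Theorems 7 and 10 of \cite{VW}, including their ``only if'' parts,
with $Q_n^-=(1-\rho)w_n^-$ and $Q_n^+=\rho w_n^+/(\Gamma(\rho)\Gamma(1-\rho))$.
(In Theorem 10 there, $l(n)$ should read $1/l(n)$, as in the tail of $\tau^+$.)
Under moment assumptions the problem had been treated by Eppel \cite{Epp}, Alili
and Doney \cite{AD}, and Mogulskii and Rogozin \cite{MR}.

Two methods of proof are known. The first, which we also follow, rests on the
recursion \eqref{rec} below, found in \cite{Epp,AD}. Caravenna \cite{Car}
truncated this recursion, inserted the classical local limit theorem and used
weak convergence of the ladder renewal measure. Vatutin and Wachtel \cite{VW}
developed the method for all stable laws and for small deviations, and the
extensions in \cite{Don12,CC} take their theorems as input. The second method,
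due to Denisov and Wachtel \cite{DW15}, cuts the trajectory at fixed times and
reverses its last piece. It is applied to stable walks in \cite{DW22}, and a
streamlined account for lattice walks with finite variance is given in
\cite[Section 7]{DW26}. It requires conditional integral theorems, and estimates
for walks started away from zero, to be proved first. For uniform results under
a moment of order $2+\delta$ see Grama and Xiao \cite{GX}.

Our simplification comes from two observations. First, the truncated recursion
is a contraction. It therefore yields the sharp upper bound, the main technical
estimate of \cite{VW}, by a few lines of induction (Lemma \ref{Upper}). The bound
comes in a form that controls the truncation error for all $x$ at once (Lemma
\ref{Approx}). Second, $\PP(\tau^-=n)$ need not be computed from the tail of $X$.
It is enough to see that, apart from the factor $w_n^-$, it changes little when
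$n$ changes by $o(n)$. The classical results that we use are collected in
Sections \ref{SecNot} and \ref{SecFl}; nothing is quoted from \cite{VW}.

\section{Auxiliary results}

\subsection{Notation and the classical local limit theorem}\label{SecNot}
Constants $C$ may depend on the walk and on $\Delta$, but not on $n$, $x$ or
$\eps$. Constants $C_\eps$ may also depend on $\eps$. We use freely the uniform
convergence theorem, Potter's bounds and Karamata's theorems for regularly
varying sequences \cite[Chapter 1]{BGT}. Write $\tau:=\tau^-$,
$q_n:=\PP(\tau>n)$ and
\begin{gather*}
B_n(dy):=\PP(S_n\in dy;\,\tau>n),\qquad \mu_n(dy):=\PP(S_n\in dy;\,S_n>0),\\
H_n(u):=\sum_{k=0}^{n-1}B_k([0,u)),\qquad g_t(z):=t^{-1/\alpha}g(t^{-1/\alpha}z).
\end{gather*}

The theorems of Gnedenko and Stone \cite[Section 8.4]{BGT} state that
\[
c_n\PP(S_n\in J)=\int_Jg(u/c_n)\,\lambda_n(du)+o(1)
\]
uniformly over intervals $J$ of length at most $\Delta$. (In Stone's theorem,
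uniformity in the length follows from the case of fixed lengths by monotonicity.)
Hence
\begin{equation}\label{conc}
\PP(S_n\in I_x)\le C/c_n\quad\text{for all }n\ge1,\ x\in\R.
\end{equation}
Since $c_n$ varies regularly and $g$ is continuous and vanishes at infinity, we
also have, for fixed $\eps>0$,
\begin{equation}\label{llt}
c_n\PP(S_j\in J)=\int_Jg_{j/n}(u/c_n)\,\lambda_j(du)+o(1)
\end{equation}
uniformly in $\eps n\le j\le n$ and in the same intervals $J$.

\subsection{Some facts from fluctuation theory}\label{SecFl}
By duality \cite[XII.2]{Fel},
\[
H(u)=\sum_{k\ge0}B_k([0,u)).
\]
As a renewal function, $H$ is finite and satisfies $H(u)\ge1$ and
$H(u+v)\le H(u)+H(v)$ for $u,v>0$. The Spitzer--Baxter identity
\cite[XVIII.3]{Fel} reads
\begin{equation}\label{SB}
\sum_{n\ge0}r^n\int e^{-vy}B_n(dy)
=\exp\Bigl\{\sum_{k\ge1}\frac{r^k}{k}\int e^{-vy}\mu_k(dy)\Bigr\},
\qquad 0\le r<1,\ v\ge0,
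\end{equation}
and extends to $r=1$ by monotone convergence. Differentiating in $r$ and comparing
coefficients, we get
\begin{equation}\label{rec}
nB_n=\sum_{k=0}^{n-1}B_k*\mu_{n-k},\qquad n\ge1.
\end{equation}
Since $\PP(S_k>0)\to\rho$, identity \eqref{SB} with $v=0$ and Karamata's Tauberian
theorem show that $q_n$ varies regularly with index $\rho-1$ (see \cite{Rog} or
\cite[Section 8.9]{BGT}). Thus
\begin{equation}\label{q}
H_n(\infty)=\sum_{k<n}q_k\le Cnq_n,\qquad
\sum_{k\ge0}e^{-k/n}q_k\sim\Gamma(\rho)\,nq_n .
\end{equation}

We also need the limit of the measures
\[
U_n(\cdot):=\frac1{nq_n}\sum_{k\ge0}\PP\bigl((k/n,S_k/c_n)\in\cdot\,;\ \tau>k\bigr)
\]
on $\R_+^2=[0,\infty)^2$. The next lemma is a form of the known joint limit
theorem for ladder epochs and heights \cite{GOT}; compare \cite{Car}. We read it
off from \eqref{SB}.

\begin{lemma}\label{Scale}
There are a measure $U$ on $\R_+^2$ and a constant $\kappa>0$, determined by the
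law of $Y$, such that $e^{-t}U_n(dt,dy)\to e^{-t}U(dt,dy)$ weakly and, for
$t,z>0$,
\[
U([0,t]\times\R_+)=\frac{t^\rho}{\rho},\qquad
U(\R_+\times[0,z])=\kappa z^{\alpha\rho}=\lim_{n\to\infty}\frac{H(zc_n)}{nq_n}.
\]
\end{lemma}

\begin{proof}
For $(s,v)\in\R_+^2\setminus\{0\}$ let $L_n(s,v):=\int e^{-st-vy}\,U_n(dt,dy)$.
By \eqref{SB},
\[
\log\frac{L_n(s,v)}{L_n(1,0)}=\sum_{k\ge1}\frac{e_{k,n}}k,\qquad
e_{k,n}:=\EE\bigl[e^{-sk/n-vS_k/c_n}-e^{-k/n};\,S_k>0\bigr].
\]
We claim that, locally uniformly in $(s,v)$,
\begin{equation}\label{dom}
|e_{k,n}|\le C\min\{(k/n)^{1/2},(n/k)^{1/3}\}.
\end{equation}
Let $\varphi$ be the characteristic function of $X$. On $[0,1]$ the functions
$\varphi^n(\xi/c_n)$ converge uniformly to a limit without zeros, so
$|1-\varphi(\xi/c_n)|\le C/n$ there. Hence
\[
\EE\min\{1,S_k^2/c_n^2\}\le C\int_0^1|1-\varphi^k(\xi/c_n)|\,d\xi\le Ck/n,
\]
and the Cauchy--Schwarz inequality gives \eqref{dom} for $k\le n$. For $k>n$ the
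claim is clear if $s>0$. If $v>0$, then \eqref{conc} gives
$\EE[e^{-vS_k/c_n};S_k>0]\le Cc_n/c_k\le C(n/k)^{1/3}$.

Write the sum over $k$ as an integral over $t>0$, with $k=\lceil nt\rceil$. By
\eqref{A}, \eqref{q}, \eqref{dom} and dominated convergence, $L_n(s,v)$ tends to
the continuous function
\[
L(s,v):=\Gamma(\rho)\exp\int_0^\infty
\EE\bigl[e^{-st-vt^{1/\alpha}Y}-e^{-t};\,Y>0\bigr]\frac{dt}t .
\]
By the continuity theorem for Laplace transforms, $e^{-st}U_n\to e^{-st}U$ weakly
for every $s>0$, where $U$ has transform $L$. The formula
$\int_0^\infty(e^{-bt}-e^{-t})\,dt/t=-\log b$ yields
$L(s,0)=\Gamma(\rho)s^{-\rho}$ and $L(0,v)=L(0,1)v^{-\alpha\rho}$, which
identifies the marginals of $U$. Finally,
$H(zc_n)/(nq_n)=U_n(\R_+\times[0,z))$, so the last assertion follows from
$L_n(0,v)\to L(0,v)$ and the extended continuity theorem \cite[XIII.1]{Fel}.
\end{proof}

\subsection{Estimates for local probabilities}
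For $\eps\in(0,1/2)$ we split \eqref{rec} as
\begin{equation}\label{split}
nB_n=\sum_{0\le k\le(1-\eps)n}B_k*\mu_{n-k}+\sum_{(1-\eps)n<k<n}B_k*\mu_{n-k}
=:\Sigma_1+\Sigma_2 .
\end{equation}
The local limit theorem applies to every $\mu_{n-k}$ in $\Sigma_1$. About
$\Sigma_2$ we shall use only that it has fewer than $\eps n$ terms and that each
$\mu_{n-k}$ is a measure on $\R_+$ of mass at most one.

\begin{lemma}\label{Upper}
There is a constant $K$ such that, for all $n\ge1$ and $x\in\R$,
\begin{equation}\label{UB}
B_n(I_x)\le K\,\frac{H_n(x+\Delta)}{nc_n}.
\end{equation}
\end{lemma}

\begin{proof}
In $(B_k*\mu_{n-k})(I_x)=\int\mu_{n-k}(I_{x-y})B_k(dy)$ only the points
$y<x+\Delta$ contribute. So \eqref{conc} gives
\[
c_n\Sigma_1(I_x)\le C_\eps H_n(x+\Delta).
\]
Let $D:=\sup\{nc_n/(kc_k):n\ge1,\ n/2\le k\le n\}\in[2,\infty)$. Suppose that
\eqref{UB} holds, for all $x$, at every index $1\le k<n$. Then each term of
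$\Sigma_2(I_x)$ is at most
$\sup_{y\ge0}B_k(I_{x-y})\le KDH_n(x+\Delta)/(nc_n)$, whence
\begin{equation}\label{S2}
c_n\Sigma_2(I_x)\le\eps KD\,H_n(x+\Delta).
\end{equation}
Choose $\eps:=1/(2D)$ and $K:=2C_\eps$. Adding the two estimates gives \eqref{UB}
at the index $n$. The induction starts because $\Sigma_2$ is empty for $n=1$.
\end{proof}

\begin{remark}
Since $H_n\le\min\{H,Cnq_n\}$, this lemma takes the place of Lemmas 18 and 19 and
Corollary 21 of \cite{VW}. For power series with scalar coefficients, the transfer
of bounds from a series to a function of it is a classical theme; see \cite{EO}.
\end{remark}

The same splitting gives an approximation valid for all $x$. Put
\[
F_{n,\eps}(u):=\sum_{0\le k\le(1-\eps)n}\int_{[0,u)}
g_{1-k/n}\Bigl(\frac{u-y}{c_n}\Bigr)B_k(dy).
\]

\begin{lemma}\label{Approx}
Fix $\eps\in(0,1/2)$. As $n\to\infty$, uniformly in $x\ge0$ and in intervals
$J\subset I_x$,
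\[
\Bigl|nc_nB_n(J)-\int_JF_{n,\eps}\,d\lambda_n\Bigr|\le(C\eps+o(1))\,H_n(x+\Delta).
\]
\end{lemma}

\begin{proof}
The term $\Sigma_2$ is covered by \eqref{S2}. Let $k\le(1-\eps)n$ and let $y$ lie
in the support of $B_k$. The shift by $y$ carries $\lambda_{n-k}$ to $\lambda_n$,
so \eqref{llt}, applied to the interval $(J-y)\cap(0,\infty)$, gives
\[
c_n\mu_{n-k}(J-y)=\int_{J\cap(y,\infty)}
g_{1-k/n}\Bigl(\frac{u-y}{c_n}\Bigr)\lambda_n(du)+o(1)
\]
uniformly. Integrate with respect to $B_k(dy)$ over $[0,x+\Delta)$ and sum over
$k$.
\end{proof}

\section{Normal deviations: Proof of Theorem \ref{Normal}}

Fix $\eps\in(0,1/2)$ and let
\[
\psi_z(t,y):=g_{1-t}(z-y)\,\mathrm I\{t\le1-\eps,\ y<z\},\qquad\psi_\infty:=0,
\qquad p_\eps(z):=\int\psi_z\,dU.
\]
The functions $e^t\psi_z(t,y)$ are uniformly bounded. If $z_n\to z\in[0,\infty]$
and $(t_n,y_n)\to(t,y)$, then $\psi_{z_n}(t_n,y_n)\to\psi_z(t,y)$ unless
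$t=1-\eps$ or $y=z$. By Lemma \ref{Scale} these two lines are $U$-null, and the
extended mapping theorem \cite[Theorem 5.5]{Bil} gives
\[
\frac{F_{n,\eps}(z_nc_n)}{nq_n}=\int\psi_{z_n}\,dU_n\to p_\eps(z).
\]
This holds for every convergent sequence in the compact space $[0,\infty]$.
Therefore $p_\eps$ is continuous on $[0,\infty]$ and
$F_{n,\eps}(zc_n)/(nq_n)\to p_\eps(z)$ uniformly in $z$. Lemma \ref{Approx} and
the bound $H_n\le Cnq_n$ now yield
\[
\limsup_{n\to\infty}\ \sup_{x\ge0}
\Bigl|\frac{c_nB_n(I_x)}{q_n}-\Delta\,p_\eps(x/c_n)\Bigr|\le C\eps .
\]
It follows that $|p_\eps-p_{\eps'}|\le C(\eps+\eps')$. So, as $\eps\downarrow0$,
the functions $p_\eps$ converge uniformly to a continuous function $p$, and
\eqref{ND} holds. By monotone convergence,
\[
p(z)=\int_{[0,1)\times[0,z)}g_{1-t}(z-y)\,U(dt,dy).
\]
Thus $p$ is determined by the law of $Y$, and
$\int_0^\infty p(z)\,dz=\rho\,U([0,1)\times\R_+)=1$. Summing \eqref{ND} over
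adjacent intervals gives \eqref{Int} for each $z$. The convergence is uniform
because the limit is a continuous distribution function. \qed

\section{Small deviations}

\subsection{Proof of Theorem \ref{Small}}
Fix $\eps\in(0,1/2)$. All estimates below are uniform in
$0\le x\le\delta_nc_n$ and $u\in I_x$. Covering $[0,x+\Delta)$ by
$I_x,I_{x-\Delta},\ldots$ and using Lemma \ref{Upper}, we get
\[
\sum_{k>\eps n}B_k([0,x+\Delta))
\le K\Bigl(\frac x\Delta+2\Bigr)H(x+\Delta)\sum_{k>\eps n}\frac1{kc_k}
=o(H(x+\Delta)),
\]
since the last sum is at most $C_\eps/c_n$. Hence the indices $k>\eps n$
contribute $o(H(x+\Delta))$ both to $H(u)$ and to $F_{n,\eps}(u)$. For
$k\le\eps n$ the integrand in $F_{n,\eps}(u)$ differs from $g(0)$ by at most
$C\eps+o(1)$. Therefore
\[
|F_{n,\eps}(u)-g(0)H(u)|\le(C\eps+o(1))\,H(x+\Delta).
\]
Insert this into Lemma \ref{Approx}, use $H_n\le H$ and let $\eps\downarrow0$. We
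obtain
\begin{equation}\label{SDJ}
nc_nB_n(J)=g(0)\int_JH\,d\lambda_n+o(H(x+\Delta))
\end{equation}
uniformly in $0\le x\le\delta_nc_n$ and in intervals $J\subset I_x$. For $x>0$ we
have $H(x+\Delta)\le(1+H(\Delta))H(x)$ and
$\int_{I_x}H\,d\lambda_n\ge\Delta H(x)$, so \eqref{SD} follows. \qed

\subsection{Proof of Theorem \ref{Density}}
As in \cite{VW}, we compare the two regimes. Let $r_n(z)$ be the ratio of the left
to the right side of \eqref{SD} at $x=zc_n$. For fixed $z>0$, Theorem
\ref{Normal} and Lemma \ref{Scale} give
\[
r_n(z)\to r(z):=\frac{p(z)}{g(0)\kappa z^{\alpha\rho}}.
\]
Given $z_m\downarrow0$, choose $n_1<n_2<\cdots$ with
$|r_{n_m}(z_m)-r(z_m)|<1/m$. Theorem \ref{Small} shows that $r_{n_m}(z_m)\to1$.
Hence $r(z_m)\to1$, which is the assertion with $C=g(0)\kappa$. \qed

\section{Proof of Theorem \ref{Ladder}}

We begin with $\tau=\tau^-$ and write $w_n:=w_n^-$, $f_n:=\PP(\tau=n)$. Let
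\[
R_n(x):=B_n((0,x]),\qquad V_n(x):=\int_{(0,x]}H\,d\lambda_n,\qquad
V(x):=\int_{(0,x]}H(u)\,du,
\]
all three being zero for $x\le0$. Conditioning on the last step gives
\begin{equation}\label{last}
f_{n+1}=\EE R_n(-X),\qquad n\ge1.
\end{equation}
By subadditivity, $xH(x)\le\int_0^x(H(u)+H(x-u))\,du=2V(x)$ for $x\ge0$, and hence
$(x/\Delta+1)H(x+\Delta)\le C(1+V(x))$. Cut $(0,x]$ into the pieces
$(0,x]\cap I_{j\Delta}$ and apply \eqref{UB} and \eqref{SDJ}. This gives
\begin{align}
nc_nR_n(x)&\le C(1+V(x))&&\text{for all }x,\label{R1}\\
nc_nR_n(x)&=g(0)V_n(x)+o(1+V(x))&&\text{uniformly in }x\le\delta_nc_n.\label{R2}
\end{align}

Fubini's theorem shows that $V_n(x)=\sum_k\int\lambda_n((y,x])B_k(dy)$, and the
same formula with the Lebesgue measure gives $V(x)$. Consequently,
\begin{equation}\label{VV}
|V_n(x)-V(x)|\le\Delta H(x)\le2\Delta V(x)/x,\qquad x>0.
\end{equation}
Moreover, $\lambda_n((S_k,-X_{k+1}])=\lambda_{n+1}((S_{k+1},0])$, and on
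$\{\tau>k\}$ this vanishes unless $\tau=k+1$. Therefore
\begin{equation}\label{EV}
\EE V_n(-X)=\EE\lambda_{n+1}((S_\tau,0]),\qquad \EE V(-X)=\EE|S_\tau|.
\end{equation}
The second identity is known, and is also used in \cite{VW}.

In the next two subsections we show that
\begin{equation}\label{slow}
f_n=(w_n+o(1))\,d_n,\quad\text{where }\ d_m/d_n\to1\ \text{ as }n\to\infty,\
m/n\to1.
\end{equation}

\subsection{The case $\EE|S_\tau|=\infty$}\label{SecInf}
Here $w_n=1$ and we take $d_n:=f_n$. By \eqref{R2} and \eqref{VV},
$\liminf_nnc_nR_n(x)\ge g(0)V(x)/2$ for each $x\ge4\Delta$. So Fatou's lemma,
\eqref{last} and \eqref{EV} give
\begin{equation}\label{Fatou}
nc_nf_{n+1}\to\infty.
\end{equation}

Let $m/n\to1$. We claim that $R_m(x)/R_n(x)\to1$ as $n,x\to\infty$. It suffices to
check this along sequences on which $x/c_n\to z\in[0,\infty]$. If $z=0$, then
$R_m(x)$ and $R_n(x)$ are both equivalent to $g(0)V(x)/(nc_n)$, by \eqref{R2} and
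\eqref{VV}. If $z>0$, both are equivalent to $q_n\int_0^zp(u)\,du$ by \eqref{Int},
the integral being positive by Theorem \ref{Density}.

Thus for every $\eta>0$ there is an $A$ such that, for large $n$,
\[
|f_{m+1}-f_{n+1}|\le\eta f_{n+1}+R_m(A)+R_n(A).
\]
The last two terms are $o(f_{n+1})$ by \eqref{R1} and \eqref{Fatou}. This proves
\eqref{slow}.

\subsection{The case $\EE|S_\tau|<\infty$}\label{SecFin}
In the lattice case $S_\tau\in a\tau+h\Z$, so that
\[
\lambda_n((S_\tau,0])
=h\Bigl\lfloor\frac{-an}h\Bigr\rfloor-h\Bigl\lfloor\frac{S_\tau-an}h\Bigr\rfloor
=|S_\tau|-\theta_n+\theta_{n-\tau}.
\]
Hence, whether or not $X$ is lattice,
\begin{equation}\label{wV}
w_n\,\EE|S_\tau|=\EE\lambda_n((S_\tau,0])=\EE V_{n-1}(-X).
\end{equation}
By \eqref{R2}, $nc_nR_n(x)-g(0)V_n(x)\to0$ for each $x$. By \eqref{R1} and
\eqref{VV} this difference is bounded in modulus by $C(1+V(x))$, and
$\EE V(-X)<\infty$. Dominated convergence in \eqref{last} gives \eqref{slow} with
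$d_n:=g(0)\EE|S_\tau|/(nc_n)$.

Now let $X$ be lattice; we check the stated properties of $w_n$. By \eqref{w} and
\eqref{wV} the sequence is bounded and non-negative, and it equals $1$ if $a=0$.
For the lower bound we argue as in \cite{VW}. Let $u_n\in(0,h]$ be the least
positive point of $an+h\Z$. If $\PP(X\le-u_n)=0$, then $V_n(-X)=R_n(-X)=0$ almost
surely. Otherwise $\EE V_n(-X)\ge h\PP(X\le-u_n)>0$, and $\PP(X\le-u)$ takes at
most two values for $u\in(0,h]$. Thus
\begin{equation}\label{gap}
\inf\{w_n:w_n>0\}>0,\qquad\text{and}\qquad f_n=0\ \text{ if }w_n=0,\ n\ge2.
\end{equation}

Let $0<a<h$. The increment $\theta_n-\theta_{n-1}$ equals $-a$ if $\theta_n<h-a$,
and equals $h-a$ otherwise. Since $\theta_n$ is bounded, both possibilities occur
infinitely often. The quantity
\[
\lambda_n((S_\tau,0])=h\,\#\{j\ge0:\theta_n+jh<|S_\tau|\}
\]
is a non-increasing function of $\theta_n$. On $\{X_1<0\}$ we have
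$|S_\tau|\in h-a+h\Z$, and this function drops by $h$ at $h-a$. By \eqref{wV},
\[
\limsup_{n\to\infty}w_n-\liminf_{n\to\infty}w_n
\ge\frac{h\,\PP(X<0)}{\EE|S_\tau|}>0 .
\]

\subsection{Completion of the proof for $\tau^-$}
What remains is the usual Tauberian argument for slowly oscillating densities;
compare \cite[Section 1.7]{BGT}. We always have $N^{-1}\sum_{n=1}^Nw_n\to1$. In
the case of \eqref{w} this follows from
$|\sum_{n=1}^N(\theta_n-\theta_{n-\tau})|\le h\min\{N,\tau\}$. Hence, by
\eqref{slow},
\[
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}
\Bigl|\frac1{\delta nd_n}\sum_{n<k\le(1+\delta)n}f_k-1\Bigr|=0.
\]
The sum equals $q_n-q_{\lfloor(1+\delta)n\rfloor}\sim(1-(1+\delta)^{\rho-1})q_n$.
Letting $\delta\downarrow0$, we find $d_n\sim(1-\rho)q_n/n$. By \eqref{gap} the
error in \eqref{slow} may be written as a factor $1+o(1)$, and \eqref{LE} follows
for $\tau^-$.

\subsection{The epoch $\tau^+$}
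The walk $S'_n:=-S_n$ satisfies \eqref{A} with $1-\rho$ in place of $\rho$, and
$\tau^+=\min\{n\ge1:S'_n<0\}$. We repeat the argument for $S'$, with its reference
measures $\lambda'_n$ and with
\[
B_n(dy):=\PP(S'_n\in dy;\,\tau^+>n),\qquad\mu_n(dy):=\PP(S'_n\in dy;\,S'_n\ge0).
\]
Identity \eqref{SB} holds for these measures as well. The function
$H(u):=\sum_kB_k([0,u))$ is the renewal function of the weak ascending ladder
heights of $S'$, so it has the properties listed in Section \ref{SecFl}. Lemmas
\ref{Scale} and \ref{Upper} are proved as before. After them only endpoints of
intervals change, as follows.

In $F_{n,\eps}$ the integral is over $[0,u]$. This does not affect Theorems
\ref{Normal} and \ref{Density}, and it replaces $H(u)$ by $H(u+)$ in the integrals
in \eqref{SD} and \eqref{SDJ}. In the present section we take
\[
R_n(x):=B_n([0,x)),\qquad
V_n(x):=\int_{[0,x)}H(u+)\,\lambda_n'(du)=\sum_k\int\lambda'_n([y,x))B_k(dy).
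\]
Then $\PP(\tau^+=n+1)=\EE R_n(X)$, estimates \eqref{R1}--\eqref{VV} hold, and
\eqref{EV} becomes
\[
\EE V_n(X)=\EE\lambda_{n+1}((0,S_{\tau^+}]),\qquad\EE V(X)=\EE S_{\tau^+}.
\]
In the lattice case
\[
\lambda_n((0,S_{\tau^+}])=h\lfloor(S_{\tau^+}+\theta_n)/h\rfloor
=S_{\tau^+}+\theta_n-\theta_{n-\tau^+},
\]
which gives the factor $w_n^+$. This quantity is non-decreasing in $\theta_n$, and
for $a>0$ it jumps by $h$ at $h-a$ on the event $\{X_1>0\}$. So $w_n^+$ has no
limit if $a>0$ and $\EE S_{\tau^+}<\infty$. In the proof of \eqref{gap} we let
$u_n\in[0,h)$ be the least non-negative point of $-an+h\Z$ and use $\PP(X>u_n)$.
The rest is unchanged, and Theorem \ref{Ladder} is proved. \qed

\section{Concluding remarks}

It may help to point out where the savings arise. In \cite{VW} the recursion is
cut at $n/2$ to obtain the upper bound, and the terms with large $k$ are estimated
through $B_k(I_x)\le Cq_k/c_k$, which does not involve $x$. The dependence on $x$
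must then be recovered from $\sum_{j\le n/2}\PP(0\le S_j<x+1)$. This requires the
regular variation of $H$, the relation between $H(c_n)$ and $nq_n$, and separate
estimates for $\alpha<1$, $\alpha=1$ and $\alpha>1$. With the cut at $(1-\eps)n$,
the same terms are estimated by the inequality being proved. As a result, Lemma
\ref{Upper} uses only \eqref{rec}, \eqref{conc} and $\sup_nc_{2n}/c_n<\infty$.

For the ladder epochs, \cite{VW} gives two different proofs according to whether
the limiting stable process has negative jumps. In the first case the main
contribution to \eqref{last} comes from $-X$ of order $c_n$, and in the second
from $-X=o(c_n)$. Section \ref{SecInf} avoids this alternative, because
$R_m(x)/R_n(x)$ tends to one in both ranges. For the same reason, our argument
does not locate the walk just before time $\tau^-$ when $\EE|S_{\tau^-}|=\infty$.
That question is discussed in \cite[Section 6]{VW}.

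\end{document}
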